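\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
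\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}

\title[Rota--Baxter operators on simple Lie groups]{Rota--Baxter operators on simple Lie groups: classification, moduli, and factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the continuous Rota--Baxter operators on all connected simple Lie groups. In particular, we determine which weight-one Rota--Baxter operators on a real simple Lie algebra integrate globally. There are two kinds. Operators of the first kind are built from parabolic subalgebras and generalize the Iwasawa decomposition. Operators of the second kind come from groups acting on real quadrics, and exist exactly for $\so(2,2n)$, $\su(2,2n)$, $\so(4,4n)$ and $\so(3,4)$. When the maximal compact subgroup is simple, we obtain closed formulas and the set of conjugacy classes. For a complex simple group of rank $\ell$, this set consists of two points and two copies of $\R^{\ell^2}$. We give applications to Lie skew braces, exact factorizations and factorizable $r$-matrices.
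\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rota--Baxter operators on Lie groups were introduced to make the factorization method for integrable systems global. That method is mostly applied to simple groups, so a basic problem is to find all Rota--Baxter operators on a simple Lie group. This paper solves that problem. We first explain its origin and the cases that were known.

\subsection{From local to global factorization}

A \emph{Rota--Baxter operator} (of weight one) on a Lie algebra $\fg$ is a linear map $R$ with
\[
 [Ru,Rv]=R\bigl([Ru,v]+[u,Rv]+[u,v]\bigr),\quad\forall u,v\in\fg.
\]
These operators correspond to the solutions $2R+\id$ of the modified classical Yang--Baxter equation. Semenov-Tian-Shansky \cite{STS} showed that each of them determines a factorization of the group elements near the identity, and used it to solve Lax equations.

Guo, Lang and Sheng \cite{GLS} defined a \emph{Rota--Baxter operator} on a group $G$ to be a map $B:G\to G$ with
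\[
 B(x)B(y)=B\bigl(xB(x)yB(x)^{-1}\bigr),\quad\forall x,y\in G.
\]
The differential $d_eB$ of a smooth operator is a Rota--Baxter operator on $\fg$, and the associated factorization holds on all of $G$. Jiang, Sheng and Zhu \cite{JSZ} expressed the existence of $B$ with a given differential in terms of matched pairs of Lie groups.

\subsection{From algebraic groups to real simple groups}

Every group has the two \emph{trivial} operators $x\mapsto e$ and $x\mapsto x^{-1}$. The known classification theorems for simple Lie groups say that, under some additional hypothesis, there are no others. Skresanov \cite{Skr} proved this for compact groups. Bai, Guo and Wang \cite{BGW} studied algebraization and moduli for regular operators on algebraic groups. They proved that the invertible operators on a reductive group have a discrete moduli space, and that inversion is the only invertible one on a simple group. Damele and Loi \cite{DL2} proved a similar rigidity theorem for Lie skew braces with simple multiplicative group, and noted that it fails when the additive group is assumed simple instead.

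Indeed, the Iwasawa decomposition gives a nontrivial operator on every noncompact simple group \cite{GLS}. So does any exact factorization into two proper subgroups, although not every operator arises in this way. Factorizations of real simple groups were studied by Onishchik \cite{Oni} and Nazaryan \cite{Naz}, complements to a maximal compact subgroup by Gorbatsevich \cite{Gor}, and factorizations with discrete intersection by Kr\"otz \cite{Kro}.

\subsection{Main results: classification and moduli}

Let $\fg=\fk\oplus\fp$ be a real simple Lie algebra with a Cartan decomposition, and let $G$ be its simply connected group. Our main result is Theorem~\ref{thm:main}. Suppose first that $\fg$ is not one of
\begin{equation}\label{eq:list}
 \so(2,2n)\ (n\geq2),\quad \su(2,2n),\quad \so(4,4n),\quad \so(3,4).
\end{equation}
Then \emph{a Rota--Baxter operator $R$ on $\fg$ integrates to $G$ if and only if $\im R$ or $\im(R+\id)$ lies in a conjugate of $\fk$}. We give a normal form for all these operators in terms of parabolic subalgebras. Each algebra in \eqref{eq:list} has exactly one further family of integrable operators, given by linear data on a quadratic space of signature $(2,2n)$ or $(4,4n)$. The operators on the other connected groups with Lie algebra $\fg$ are selected by a condition on the center (Proposition~\ref{prop:integration}).

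The answer is shortest when $\fg$ is noncompact and $\fk$ is simple. Up to conjugation and the involution $B\mapsto\widetilde B$, where $\widetilde B(x)=x^{-1}B(x^{-1})$, every nontrivial operator is then given in Iwasawa coordinates by
\[
 B_\varphi\bigl(k\exp(Y)\,n\bigr)=\bigl(\exp(Y+\varphi(Y))\,n\bigr)^{-1},
\]
where $\varphi:\fa\to\fm$ is a linear map with abelian image (Theorem~\ref{thm:moduli}). Thus $\mathrm{SL}_n(\R)$, $n\neq4$, has exactly four conjugacy classes of operators. A complex simple group has continuous moduli, in contrast with the regular case.

The proof regards an operator as a subgroup of $G\times G$ acting simply transitively on $G$. A homotopy argument shows that, up to conjugation, this subgroup contains a simple factor of a maximal compact subgroup of $G\times G$. Either one of its projections is then bounded modulo the center, or the problem reduces to an action on an indefinite Stiefel manifold. A grading argument determines those actions.

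Section~\ref{sec:complements} contains the general facts on complements. The two families are constructed in Section~\ref{sec:constructions}, and Section~\ref{sec:classification} shows that there are no others. Section~\ref{sec:examples} treats moduli and examples. Section~\ref{sec:applications} gives applications to post-groups, exact factorizations and $r$-matrices.

\section{Rota--Baxter operators and admissible complements}\label{sec:complements}

We translate the problem into one about subalgebras of $\fg\oplus\fg$. We then derive the restrictions imposed by the homotopy type of $G$.

\subsection{Conventions and basic notions}

Lie algebras are real and finite dimensional. In particular, a complex simple Lie algebra is regarded as a real one. The letter $G$ denotes the \emph{simply connected} group with Lie algebra $\fg$, and $\fk'$ is the Lie algebra of a maximal compact subgroup of $G$. It is semisimple.

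For simple $\fg$, we fix a Cartan involution $\theta$ and write $\fg=\fk\oplus\fp$, with $\fk'=[\fk,\fk]$. We call $\fg$ \emph{Hermitian} if $\fk\neq\fk'$. We use the structure theory and the classification of real simple Lie algebras \cite{Knapp}, together with the following results.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Homotopy equivalent compact connected Lie groups have isomorphic Lie algebras \cite{Sch,Boe}.
\item Every automorphism of a nonzero semisimple Lie algebra fixes a nonzero element \cite[Theorem 9]{Jac}.
\item In the Lie algebra of a real reductive algebraic group, the normalizer of a nonzero subalgebra of nilpotent elements lies in a proper parabolic subalgebra \cite{BT2}.
\item A cocompact algebraic subgroup of a real semisimple algebraic group contains the subgroup $AN$ of an Iwasawa decomposition \cite[Proposition 9.3]{BT1}.
\end{enumerate}

\subsection{Graphs and integration}

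A \emph{complement} for $\fg$ is a subalgebra $\fh\subset\fg\oplus\fg$ which is a vector space complement to the diagonal. The assignment
\[
 R\longmapsto\fh_R=\{(u+Ru,Ru):u\in\fg\}
\]
is a bijection from Rota--Baxter operators to complements. The two projections of $\fh_R$ are denoted by
\[
 \fg_+=\im(R+\id),\qquad\fg_-=\im R.
\]
The \emph{trivial} complements are $\fg\oplus0$ and $0\oplus\fg$.

Let $G\times G$ act on $G$ by $(a,b)\cdot x=axb^{-1}$. The isotropy algebra at $x$ is $\{(\Ad(x)v,v):v\in\fg\}$.

\begin{definition}
A complement is \emph{admissible} if it is complementary to the isotropy algebra at every $x\in G$.
\end{definition}

For $\fh_R$, this means that $\Ad(x)(\id+R)-R$ is always invertible, which is the condition of \cite[Proposition 2.5]{BGW} imposed at the points of $G$. Admissibility implies
\begin{equation}\label{eq:sum}
 \fg=\fg_++\Ad(x)\fg_-,\quad\forall x\in G.
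\end{equation}
The next proposition is a form of the usual graph description; compare \cite{JSZ} and \cite[Proposition 2.2]{BGW}.

\begin{proposition}\label{prop:integration}
Continuous Rota--Baxter operators on a connected Lie group are analytic. The map $B\mapsto\fh_{d_eB}$ is a bijection from the continuous operators on $G$ to the admissible complements. If $Z\subset G$ is a discrete central subgroup, the continuous operators on $G/Z$ correspond to those $B$ for which $B(Z)\subset Z$.
\end{proposition}

\begin{proof}
On any group, $B$ is a Rota--Baxter operator exactly when the set $H=\{(xB(x),B(x))\}$ is a subgroup. The subgroups of this form are the simply transitive ones. If $B$ is continuous, then $H$ is closed and connected. Its orbit map is a bijective equivariant analytic map, hence an analytic diffeomorphism. Thus $B$ is analytic, and the Lie algebra $\fh_{d_eB}$ of $H$ is admissible and determines $B$.

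Conversely, let $H\subset G\times G$ be the connected subgroup of an admissible complement. Its orbits are open, so its orbit map is a covering of $G$. This covering is bijective because $G$ is simply connected.

The subgroup belonging to an operator on $G/Z$ is the image of such an $H$. Hence the operator is induced by $B$, and $B(Z)\subset Z$. The converse follows from the identity $B(xz)=B(x)B(z)$ for central $z$.
\end{proof}

From now on, $H$ denotes the connected subgroup of an admissible complement $\fh$. It is diffeomorphic to $G$.

Two complements are \emph{equivalent} if they differ by an automorphism of $\fg$, acting diagonally, and possibly by the exchange of the two summands. The exchange corresponds to $R\mapsto-\id-R$ and $B\mapsto\widetilde B$. Since $G\times G$ is the product of the diagonal and $H$, every $(G\times G)$-conjugate of $\fh$ is a diagonal conjugate. We may therefore conjugate the two summands independently. This includes the gauge action of \cite{BGW}, which is conjugation by $G\times\{e\}$.

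\begin{lemma}\label{lem:isometry}
A complement is admissible if $\ad(\fg_+)$ preserves an inner product on $\fg$.
\end{lemma}

\begin{proof}
The connected subgroup of the complement acts by isometries for the corresponding right-invariant metric on $G$. The orbit of $e$ is open, so it contains a ball of a fixed radius about each of its points. It is therefore closed, and equals $G$.
\end{proof}

\subsection{Maximal compact subgroups}

\begin{proposition}\label{prop:core}
Let $\fh$ be an admissible complement.
\begin{enumerate}
\item The maximal compact subgroups of $H$ have Lie algebra isomorphic to $\fk'$.
\item If $\fk'\neq0$, a conjugate of $\fh$ contains $\fk_1\oplus0$ or $0\oplus\fk_1$, for some simple ideal $\fk_1\subset\fk'$ of largest dimension.
\item If $\fg$ is simple and not Hermitian, no simple factor of a Levi subalgebra of $\fh$ is Hermitian.
\end{enumerate}
\end{proposition}

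\begin{proof}
(i) A connected Lie group retracts onto a maximal compact subgroup, so (F1) applies.

(ii) After conjugation, a maximal compact subgroup of $H$ has Lie algebra $\fe\subset\fk'\oplus\fk'$. Fix a simple ideal of $\fk'$ of largest dimension, and suppose that $n$ ideals of $\fk'$ are isomorphic to it. Call their $2n$ copies in $\fk'\oplus\fk'$ \emph{slots}. By (i), $\fe$ has $n$ ideals of the same type, which we call \emph{vertices}.

The projection of a vertex to a simple ideal of $\fk'\oplus\fk'$ is either zero or an isomorphism onto a slot. Distinct vertices commute, so they cannot occupy the same slot. If some vertex occupies only one slot, it equals that slot and we are done.

Otherwise, each vertex occupies exactly two slots and every slot is occupied. For each of the $n$ ideals of $\fk'$, draw an edge between the vertices occupying its two slots. Each component of this graph is a cycle, possibly a loop. An edge identifies its two end vertices, so going around a cycle gives an automorphism of a vertex. By (F2), it fixes a nonzero element. Transport this element to all vertices of the cycle and take the sum. We obtain a nonzero diagonal element of $\fh$, a contradiction.

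(iii) The subgroup $S\subset H$ of a simple Levi factor is simply connected, because $H$ is. Since $G$ has finite center, $S$ is a finite cover of a linear simple group. Hence $S$ has finite center, and so is not Hermitian.
\end{proof}

This determines all complements for a compact Lie algebra. The description goes back in substance to Ozeki \cite{Oze}.

\begin{corollary}\label{cor:compact}
Let $\fk$ be a nonabelian compact Lie algebra. Up to exchange, the complements for $\fk$ are the algebras
\[
 (\fk_1\oplus0)+\{(u,v+\psi(u,v)):(u,v)\in\fc_2\}.
\]
Here $\fk=\fk_1\oplus\fk_2$ is a sum of ideals with $\fk_1$ simple, $\fc_2$ is a complement for $\fk_2$, and $\psi:\fc_2\to\fk_1$ is a homomorphism.
\end{corollary}

\begin{proof}
These algebras are clearly complements. Conversely, by Lemma~\ref{lem:isometry} and Proposition~\ref{prop:core}, we may assume that a given complement contains $\fk_1\oplus0$. It then meets $0\oplus\fk_1$ trivially. Modulo $\fk_1\oplus0$, it is therefore the graph of a homomorphism on a subalgebra $\fc_2\subset\fk_2\oplus\fk_2$ of dimension $\dim\fk_2$. A diagonal element of $\fc_2$ lifts to a diagonal element of the complement, so it is zero.
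\end{proof}

The recursion ends with an abelian algebra, for which every linear complement is allowed. The next proof adapts Helmstetter's argument for left-symmetric algebras \cite{Hel}.

\begin{lemma}\label{lem:unimodular}
A unimodular complement for a simple Lie algebra is trivial.
\end{lemma}

\begin{proof}
Let $G_\CC$ be the simply connected group of $\fg_\CC$. The wedge product of the holomorphic vector fields given by a basis of $\fh_\CC$ equals $f\omega$, where $\omega$ is a nonzero bi-invariant polyvector field of top degree. By unimodularity, the holomorphic function $f$ is constant on the orbits of $\fh_\CC$. The orbit of $e$ is open and $f(e)\neq0$, so $f$ is a nonzero constant.

Thus $\fh_\CC$ is admissible for $\fg_\CC$. By Proposition~\ref{prop:core}(ii), it contains a compact real form of a simple ideal of $\fg_\CC\oplus\fg_\CC$. It then contains that ideal and its complex conjugate. Hence $\fh$ contains $\fg\oplus0$ or $0\oplus\fg$.
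\end{proof}

\section{Two families of admissible complements}\label{sec:constructions}

We now construct the complements that occur in the classification. For the rest of the paper, $\fg$ is simple.

\subsection{Parabolic type}

Let $\fq\subset\fg$ be a parabolic subalgebra, possibly $\fg$ itself. Write
\[
 \fq=(\fl\oplus\fm\oplus\fa)\ltimes\fn.
\]
Here $\fn$ is the nilradical and $\fl$ is the sum of the noncompact simple ideals of $\fq\cap\theta\fq$. The subspace $\fa\subset\fp$ is the split center of $\fq\cap\theta\fq$, and $\fm\subset\fk$ is the remaining ideal.

\begin{definition}\label{def:parabolic}
Let $\fc\subset\fk\oplus\fm\subset\fg\oplus\fg$ be a subalgebra such that $\fc+(0\oplus(\fl\cap\fk))$ is a complement for $\fk$. Let $\varphi:\fa\to\fk\oplus\fm$ be a linear map whose image is abelian and commutes with $\fc$. The subalgebra
\[
 \fh(\fq,\fc,\varphi)=\fc+\{(0,Y)+\varphi(Y):Y\in\fa\}+\bigl(0\oplus(\fl+\fn)\bigr)
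\]
is said to be of \emph{parabolic type}.
\end{definition}

The complements for $\fk$ needed here are listed by Corollary~\ref{cor:compact}.

\begin{proposition}\label{prop:parabolic}
A subalgebra of parabolic type is an admissible complement.
\end{proposition}

\begin{proof}
Put $\fh=\fh(\fq,\fc,\varphi)$. The decomposition
\begin{equation}\label{eq:langlands}
 \fg=\fk\oplus(\fl\cap\fp)\oplus\fa\oplus\fn
\end{equation}
gives $\dim\fh=\dim\fg$. A diagonal element of $\fh$ lies in $\fh\cap(\fk\oplus\fk)=\fc+(0\oplus(\fl\cap\fk))$, so it is zero. Since $\fg_+\subset\fk$, Lemma~\ref{lem:isometry} applies.
\end{proof}

\subsection{Quadric type}

Let $r\in\{2,4\}$, and let $V$ be a real quadratic space of signature $(r,r+m)$, with the positive index written first. Choose a decomposition
\[
 V=U\oplus V_0\oplus U',
\]
where $U,U'$ are dual isotropic $r$-planes and $V_0=(U\oplus U')^\perp$. Let $X\in\so(V)$ act on the three summands by $1,0,-1$. Then $\ad X$ grades $\so(V)$. By restriction to $U'$, the part of degree one is $\Hom(U',V_0)$, and the part of degree two is the space of skew maps $U'\to U$. A Euclidean metric on $U$ gives a subalgebra $\so(U)\oplus\so(V_0)$ of degree zero.

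\begin{definition}\label{def:quadric}
A \emph{quadric subalgebra} is a subalgebra of $\so(V)$ which, for some choices as above, has the form
\[
 \fb=\fc\oplus\R(X+X')\oplus\fb^1\oplus\fb^2,
\]
subject to the following conditions.
\begin{enumerate}
\item The subalgebra $\fc\subset\so(U)\oplus\so(V_0)$ projects isomorphically onto an ideal of $\so(U)$ of dimension $r-1$. The element $X'\in\so(U)\oplus\so(V_0)$ commutes with $\fc$.
\item The subspace $\fb^j$ has degree $j$, and each of its nonzero elements is injective on $U'$. Moreover, $\dim\fb^1=m$ and $\dim\fb^2=r-1$.
\end{enumerate}
\end{definition}

We use this notion in four cases. In each, $\fg\subset\widehat\fg\subset\so(V)$, and $\fs$ is the stabilizer in $\fg$ of a point $\epsilon$ of the connected quadric $\Sigma=\{v\in V:\langle v,v\rangle=1\}$.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
 \fg&V&\widehat\fg&\fs\\ \hline
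 \so(2,2n),\ n\geq2&\R^{2,2n}&\fg&\so(1,2n)\\
 \su(2,2n),\ n\geq1&\CC^{2,2n}=\R^{4,4n}&\fu(2,2n)&\su(1,2n)\\
 \so(4,4n),\ n\geq1&\R^{4,4n}&\fg&\so(3,4n)\\
 \so(3,4)&\text{spinors }\R^{4,4}&\fg&\fg_{2(2)}
\end{array}
\end{equation}
The actions of $\mathrm U(1,n)$ and $\mathrm{Sp}(1,n)$ in the next proof are familiar from the theory of compact Clifford--Klein forms, as are obstructions from nonsingular bilinear maps \cite{Kul,KY}. For other work on transitive groups of these quadrics, see \cite{Bad,Bou}.

\begin{lemma}\label{lem:quadric}
Let $\fb$ be a quadric subalgebra. Then the evaluation map $\fb\to T_v\Sigma$ is bijective for every $v\in\Sigma$, and $r$ divides $m$. Each $\fg$ in \eqref{eq:table} contains a quadric subalgebra. In particular, $G$ is transitive on $\Sigma$.
\end{lemma}

\begin{proof}
The $U'$-component $\xi$ of $v$ is nonzero, because $U\oplus V_0$ is negative semidefinite. Suppose that $y=y^0+y^1+y^2\in\fb$ kills $v$. Then $y^0\xi=0$. Now $X+X'$ acts on $U'$ as $-\id$ plus a skew map, and the nonzero elements of $\fc$ act as nonzero multiples of orthogonal complex structures. Hence $y^0=0$. The $V_0$-component of $yv$ then gives $y^1=0$, and the $U$-component gives $y^2=0$. Finally, $\dim\fb=2r+m-1=\dim\Sigma$.

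Let $\gamma$ be the tautological line bundle on $\mathbb P(U')$. Evaluation identifies $\fb^1\otimes\gamma$ with the trivial bundle with fiber $V_0$. Taking Stiefel--Whitney classes gives $(1+t)^m=1$ in $\F_2[t]/(t^r)$. Hence $r\mid m$.

For existence, take $V=D^{1,n}$ with $D=\CC$ or $\HH$, and let $U,U'$ be $D$-lines. Let $\fc\cong\operatorname{Im}D$ act $D$-linearly on $U\oplus U'$ and trivially on $V_0$. Put $X'=0$, and let $\fb^j$ consist of all $D$-linear elements of degree $j$. A nonzero $D$-linear map on a line is injective. We thus obtain quadric subalgebras of
\[
 \fu(1,n)\subset\so(2,2n),\qquad\fsp(1,n)\subset\su(2,2n)\subset\so(4,4n).
\]
This also covers the last row, since the spin representation of $\so(3,4)$ restricts to $\HH^{1,1}$ on $\so(1,4)\cong\fsp(1,1)$.
\end{proof}

The following observation passes between $\Sigma$ and $G$. Let $V$ be any $\fg$-module, let $E\subset V$ be a subspace, and let $\fs$ be its pointwise stabilizer. Assume that $\fs$ is simple and that its centralizer $\fz$ in $\fg$ preserves $E$. Let $\Omega\subset\Hom(E,V)$ be the $G$-orbit of the inclusion $\alpha_0$.

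\begin{lemma}\label{lem:frames}
For a subalgebra $\ff\subset\fz\oplus\fg$, the algebra $(\fs\oplus0)+\ff$ is an admissible complement if and only if
\[
 \ff\longrightarrow T_\alpha\Omega,\qquad(z,y)\longmapsto y\alpha-\alpha z
\]
is bijective for every $\alpha\in\Omega$.
\end{lemma}

\begin{proof}
The map $x\mapsto x^{-1}\alpha_0$ is a surjective submersion $G\to\Omega$. It is equivariant for $\fz\oplus\fg$. The vector fields of $\fs\oplus0$ trivialize the tangent bundle along its fibers.
\end{proof}

In \eqref{eq:table}, take for $E$ the line through $\epsilon$, which is a complex line in the second row. Then $\Omega=\Sigma$. The algebra $\fz$ is zero, except in the second row, where it is one dimensional and acts on $E$ by imaginary scalars. Thus $(z,y)\mapsto y-z|_E$ identifies $\fz\oplus\fg$ with $\widehat\fg$.

\begin{definition}
A subalgebra of \emph{quadric type} is one of the form $(\fs\oplus0)+\fb$, where $\fb\subset\widehat\fg=\fz\oplus\fg$ is a quadric subalgebra in one of the cases \eqref{eq:table}.
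\end{definition}

By Lemmas~\ref{lem:quadric} and \ref{lem:frames}, such subalgebras exist in all four cases and are admissible complements. Neither of their projections lies in a conjugate of $\fk$.

\section{The classification}\label{sec:classification}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a simply connected simple Lie group. A Rota--Baxter operator $R$ on $\fg$ is the differential of a continuous Rota--Baxter operator on $G$ if and only if one of the following mutually exclusive conditions holds.
\begin{enumerate}
\item One of $\im R$ and $\im(R+\id)$ lies in a conjugate of $\fk$. In this case, $\fh_R$ is of parabolic type up to conjugation and exchange.
\item The algebra $\fg$ appears in \eqref{eq:list}, and $\fh_R$ is equivalent to a complement of quadric type.
\end{enumerate}
\end{theorem}

\subsection{Complements with a compact projection}

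The first part of the next proof recovers the known structure of cocompact subgroups; see Witte \cite{Wit}.

\begin{proposition}\label{prop:bounded}
Every complement $\fh\subset\fk\oplus\fg$ is of parabolic type.
\end{proposition}

\begin{proof}
We work in the adjoint group. Let $\fh^{\mathrm{alg}}\subset\fk\oplus\fg$ be the algebraic hull of $\fh$, and let $\fu$ be its second projection. By Lemma~\ref{lem:isometry} and \eqref{eq:sum}, the algebraic group of $\fu$ is transitive on the symmetric space, hence cocompact. By (F4), $\fu\supset\fa_0\oplus\fn_0$ for an Iwasawa decomposition $\fg=\fk\oplus\fa_0\oplus\fn_0$.

Let $\fq$ be minimal among the parabolic subalgebras containing $\fu$. Then $\fn\subset\fn_0\subset\fu$. By (F3) and minimality, $\fu/\fn$ is the Lie algebra of a reductive algebraic group. Its $\fa_0$-weights, counted with multiplicity, are therefore symmetric about zero. It contains the positive root spaces of $\fq/\fn$, so it also contains the negative ones. Consequently,
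\[
 \fl+\fa+\fn\subset\fu\subset\fq.
\]

Choose a regular $Y\in\fa_0$ and an element $(u,Y)\in\fh^{\mathrm{alg}}$. Since $u\in\fk$, its hyperbolic Jordan component is $(0,Y)$, which thus lies in $\fh^{\mathrm{alg}}$. A subalgebra and its algebraic hull have the same derived algebra. Hence $\fh\supset0\oplus[Y,\fu]$. The root spaces in $[Y,\fu]$ generate $\fl+\fn$, so
\[
 \fh=\fh'+\bigl(0\oplus(\fl+\fn)\bigr),\qquad\fh'=\fh\cap\bigl(\fk\oplus(\fm+\fa)\bigr).
\]

By $\fg=\fk+\fg_-$ and \eqref{eq:langlands}, the projection $\fh'\to\fa$ is onto. Let $\fc$ be its kernel. The algebra $\fh'$ has an invariant inner product, so $\fc$ has a complementary ideal. This ideal is abelian and is the graph of a map $\varphi$ as in Definition~\ref{def:parabolic}. Finally, $\fc+(0\oplus(\fl\cap\fk))$ lies in $\fh$ and has dimension $\dim\fk$, so it is a complement for $\fk$.
\end{proof}

\subsection{Reduction to classical pairs}

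\begin{lemma}\label{lem:overalgebra}
Let $\fk_1$ be a simple ideal of $\fk$, and let $\fu\not\subset\fk$ be a subalgebra of $\fg$ containing $\fk_1$. Then $\fu$ is reductive and has a unique noncompact simple ideal $\fs$. This ideal is $\theta$-stable and contains $\fk_1$. Its centralizer $\fz$ in $\fg$ lies in $\fk$, and $\fu\subset\fs\oplus\fz$.
\end{lemma}

\begin{proof}
The $\fk$-module $\fp$ is faithful and irreducible, so $\fk_1$ has no nonzero invariants in $\fp$. Write $\fk=\fk_1\oplus\fk_2$. The $\fk_1$-module $\fu\cap(\fk_2\oplus\fp)$ is the sum of its invariants, which lie in $\fk_2$, and its nontrivial components, which lie in $\fp$. Hence $\fu$ is $\theta$-stable. It is therefore reductive, with $\theta$-stable simple ideals. The simple ideal $\fk_1$ of $\fu\cap\fk$ lies in one of them, say $\fs$. The centralizer of $\fs$ commutes with $\fk_1$, so it lies in $\fk_2$.
\end{proof}

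We will be led to admissible complements of the form
\begin{equation}\label{eq:split}
 \fh=(\fs\oplus0)+\ff,\qquad\ff\subset\fz\oplus\fg,
\end{equation}
where $\fs\neq\fg$ is a $\theta$-stable noncompact simple subalgebra with centralizer $\fz\subset\fk$.

\begin{lemma}\label{lem:flag}
In \eqref{eq:split}, the algebra $\ff$ is not unimodular, and $\fg_-$ lies in a proper parabolic subalgebra. For every parabolic $\fq\supset\fg_-$, the group of $\fs\oplus\fz$ is transitive on the flag manifold of $\fq$, and
\[
 \dim\fg/\fq\leq\dim\bigl((\fs\cap\fk)\oplus\fz\bigr).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:unimodular} gives the first assertion. A subdirect sum of reductive Lie algebras is reductive, and subalgebras of $\fz$ are reductive. Hence $\fg_-$ is not reductive. Its ideal $[\fg_-,\operatorname{rad}\fg_-]$ is then nonzero and consists of nilpotent elements, so (F3) applies.

By \eqref{eq:sum}, all orbits of $\fs\oplus\fz$ on the connected flag manifold are open, so there is only one. The split solvable part of an Iwasawa decomposition of $\fs$ has dimension $\dim(\fs\cap\fp)$ and fixes a point of the flag manifold. This gives the inequality.
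\end{proof}

Let $V$ be a Hermitian space of signature $(p,q)$ over $\F=\R,\CC$ or $\HH$. We write $\su(V)$ for $\so(p,q)$, $\su(p,q)$ or $\fsp(p,q)$, respectively. A pair $(\fg,\fs)$ of simple algebras is \emph{classical} if it is isomorphic to $(\su(V),\su(E^\perp))$, where $E$ is positive definite and $E^\perp$ has signature $(i,q)$ with $1\leq i<p$.

\begin{proposition}\label{prop:pairs}
In \eqref{eq:split}, suppose that $\fs$ contains a simple ideal $\fk_1\subset\fk$ of largest dimension. Then $(\fg,\fs)$ is classical or is $(\so(3,4),\fg_{2(2)})$.
\end{proposition}

\begin{proof}
The space $\fs\cap\fp$ generates $\fs$, so it is a nonzero proper real $\fk_1$-submodule of $\fp$. This excludes the cases in which $\fk$ is simple. It also excludes the following cases, where $\fp$ is irreducible over $\R$ under $\fk_1$.
\begin{itemize}
\item For $\su(1,q)$ and $\fsp(1,q)$, the module is $\CC^q$ or $\HH^q$.
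\item For $\fsp_{2n}(\R)$ with $n\geq3$, $\so^*(2n)$ with $n\geq5$, $\fe_{6(-14)}$ and $\fe_{7(-25)}$, it is $S^2\CC^n$, $\Lambda^2\CC^n$, $\CC^{16}$ and $\CC^{27}$. These are irreducible and not self-dual.
\item For $\ff_{4(4)}$, $\fe_{6(2)}$, $\fe_{7(-5)}$ and $\fe_{8(-24)}$, it is an irreducible quaternionic module of complex dimension $14$, $20$, $32$ and $56$.
\end{itemize}
There remain $\fg_{2(2)}$ and the algebras $\su(V)$ with $p,q\geq2$.

Suppose that $\fk_1=\su(\F^q)$ and $(\F,q)\neq(\CC,2)$. The real commutant of $\fk_1$ on $\F^q$ is then $\F$. Hence every submodule of $\fp=\Hom_\F(\F^q,\F^p)$ is $\Hom_\F(\F^q,P)$ for a subspace $P\subset\F^p$, and the pair is classical. Since $\su(2,2)\cong\so(2,4)$, we are left with $\fg_{2(2)}$, and with $\so(p,4)$ for $p=2,3,4$ and $\fk_1\subset\so(4)$.

For $\fg_{2(2)}$, the subalgebra $(\fs\cap\fk)\oplus\fz$ preserves $\fs\cap\fp$. It is thus proper in $\fk\cong\su(2)^2$ and has dimension at most $4$. Proper parabolic subalgebras have codimension at least $5$, contrary to Lemma~\ref{lem:flag}.

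For $\so(p,4)$, the $\fk_1$-module $\fp$ is $\HH^p$, so $4$ divides $\dim(\fs\cap\fp)$. If $p=2$, this dimension is $4$, and $\fs$ is $\so(1,4)$ or $\su(1,2)$. The first acts on $\R^{2,4}$ as $5+1$, and the second acts on $\CC^{2,2}$ as $3+1$. Both pairs are classical.

Let $p=3$ or $4$. By Proposition~\ref{prop:core}(i) and (iii), $\fs\cap\fk$ is a sum of copies of $\su(2)$. The candidates for $\fs$ are
\[
 \fsl_2(\CC),\ \fsl_3(\R),\ \so(3,3),\ \so(1,4),\ \fg_{2(2)},\ \so(3,4),
\]
with $\dim(\fs\cap\fp)=3,5,9,4,8,12$. Only the last three are possible. For $p=3$, the algebra $\so(1,4)$ acts on $\R^{3,4}$ as $5+1+1$, which is classical, and $\fg_{2(2)}$ gives the stated exception.

For $p=4$, each of the three eight-dimensional representations identifies $\fg$ with $\so(4,4)$. An orthogonal embedding of $\so(1,4)$ has complex type $5+1+1+1$ or $4+4$, and one of $\so(3,4)$ has type $7+1$ or $8$. In both cases, if the second type occurs, then a half-spin representation has the first type. So these pairs are classical.

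Finally, let $p=4$ and $\fs=\fg_{2(2)}$, so that $\fz=0$. The flag manifolds of the maximal parabolic subalgebras are the three quadrics of null lines and one manifold of dimension $9$. The latter is excluded because $\dim(\fs\cap\fk)=6$. The quadrics are excluded because $\fs$ fixes a non-null vector in each eight-dimensional representation, and so preserves the set of null lines orthogonal to it.
\end{proof}

\subsection{Classical pairs}

\begin{proposition}\label{prop:classical}
If $(\fg,\fs)$ is classical, every admissible complement \eqref{eq:split} is of quadric type.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:frames}. Here $\Omega$ is the manifold of isometric $\F$-linear embeddings $E\to V$, and $\fz\cong\fu(E)$. The algebra $\ff$ acts on $\Omega$ with open orbits and zero isotropy algebras.

\smallskip
\emph{Step 1: an invariant isotropic subspace.}
By Lemma~\ref{lem:flag}, $\fg_-$ preserves an isotropic subspace $U$ of dimension $j\geq1$, and $\dim(xU\cap E^\perp)$ is independent of $x\in G$. Suppose that $j<p$. Then $G$ is transitive on the isotropic $j$-planes. On these planes, the dimension of the intersection with $E^\perp$ takes both values $\min(j,i)$ and $\max(0,j-p+i)$, which are different. Hence $j=p\leq q$. The same argument shows that $U$ is an irreducible $\fg_-$-module over $\F$. Let $\bar\ff\subset\gl_\F(U)$ be the image of $\ff$. It is reductive.

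\smallskip
\emph{Step 2: the values of $i$.}
Let $\fe\subset\ff$ be the Lie algebra of a maximal compact subgroup of the direct factor of $H$ belonging to $\ff$. By Proposition~\ref{prop:core}(i), the derived algebra of $\su(\F^p)$ is isomorphic to the sum of $\fe$ and the derived algebra of $\su(\F^i)$. The case $\F=\R$, $i=2$ is excluded by Proposition~\ref{prop:core}(iii). The remaining possibilities are
\begin{equation}\label{eq:cases}
\begin{aligned}
 &\F\in\{\R,\CC\},\quad i=1,\quad\fe\cong[\su(\F^p),\su(\F^p)];\\
 &\F=\R,\quad(i,p)=(3,4),\quad\fe\cong\su(2).
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3: a grading.}
The image of the natural map
\[
 \pi:\ff\longrightarrow\fz\oplus\bar\ff\oplus\fu(U^\perp/U)
\]
is a subdirect sum of reductive algebras, so it is reductive. By Schur's lemma, the eigenvalues on $U$ of a central element of $\pi(\ff)$ have a common real part.

We claim that this real part is not always zero. The character $\tr\ad_\ff$ vanishes on $\ker\pi$, which consists of nilpotent elements, and on $[\ff,\ff]$. Since $\ff$ is not unimodular, it is nonzero on some $y$ with $\pi(y)$ central. If the real part for $y$ were zero, then $y$ would have purely imaginary eigenvalues on $E$ and $V$, hence on $\ff$. Its real trace on $\ff$ would vanish. This proves the claim.

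Scale $y$ so that the real part is $1$. Grouping the generalized eigenspaces of $y$ according to the real parts $1,0,-1$ gives $V=U\oplus V_0\oplus U'$. Let $X$ be the corresponding grading element. Since $(0,X)$ is the hyperbolic part of $y$, it normalizes $\ff$. Therefore
\[
 \ff=\ff^0\oplus\ff^1\oplus\ff^2,\qquad\ff^0\cong\pi(\ff),\qquad\ff^1\oplus\ff^2\neq0,
\]
and $y$ is central in $\ff^0$.

Let $\Omega_0\subset\Omega$ consist of the embeddings into $U\oplus U'$. Every injective map $E\to U'$ is the $U'$-component of a point of $\Omega_0$. This has three consequences.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No nonzero element of $\ff^1$ or $\ff^2$ vanishes on a subspace of $U'$ of dimension $p-i$. Such an element also kills $U$, so it would fix a point of $\Omega_0$.
\item We have $\dim(\ff^0\oplus\ff^2)\leq\dim\Omega_0$, since this algebra preserves $\Omega_0$.
\item All orbits of $\ff^0$ on the injective maps $E\to U'$ are open. Indeed, composition with $V\to V/U^\perp\cong U'$ is an equivariant submersion from $\Omega$ onto this set, on which $\ff^1\oplus\ff^2$ acts trivially.
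\end{enumerate}

\smallskip
\emph{Step 4: the possible noncompact factors.}
Suppose that $\bar\ff$ has a noncompact simple ideal $\ft$. We claim that either $\ft=\fsl_\F(U)$, or $(\F,p)=(\R,4)$ and $\ft=\fsl_2(\CC)$ acts on $U=\CC^2$. This is clear for $(\F,p)=(\R,2)$, so we leave that case aside.

The compact group of $\fe$ preserves a maximal positive subspace $V_+\subset V$. Orthogonal projection identifies $U$ equivariantly with $V_+$, and gives $U$ a metric. Thus $\fe$ acts with zero isotropy on the isometric embeddings $E\to U$.

If $(\F,p)\neq(\R,4)$, then $\fe\cong\su(U)$ is simple and has larger dimension than $\fu(E)$. It acts trivially on $E$, so it maps onto $\su(U)$. The traceless Hermitian endomorphisms form an irreducible $\su(U)$-module. Hence $\ft=\fsl_\F(U)$.

If $(\F,p)=(\R,4)$, then in both cases \eqref{eq:cases} the algebra $\fe$ has the same dimension as the connected manifold of embeddings. It is therefore transitive on the lines of $U$. Its image then contains an ideal $\su(2)$ of $\so(U)$. Apply Lemma~\ref{lem:overalgebra} to $[\bar\ff,\bar\ff]\subset\fsl_4(\R)\cong\so(3,3)$. As in Proposition~\ref{prop:pairs}, we get $\ft=\so(j,3)$ with $1\leq j\leq3$. The Hermitian algebra $\so(2,3)$ is excluded by Proposition~\ref{prop:core}(iii). The other two algebras are $\fsl_2(\CC)$ and $\fsl_4(\R)$, as claimed.

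\smallskip
\emph{Step 5: $\bar\ff$ is conformal and $\dim E=1$.}
The algebra $\ft$ lifts to an ideal of $\ff^0$. It acts trivially on the definite spaces $E$ and $V_0$.

Suppose that $\ft=\fsl_\F(U)$. Choose an element of $\ft$ with distinct real eigenvalues on $U'$. An eigenvector for it in $\ff^1\subset\Hom_\F(U',V_0)$ vanishes on a hyperplane. By (a), $\ff^1=0$. Hence $\ff^2\neq0$, and by irreducibility $\ff^2$ is the whole part of degree two. This contradicts (b), because
\[
\begin{array}{c|c|c}
 \F&\dim(\ft\oplus\ff^2)&\text{upper bound for }\dim\Omega_0\\ \hline
 \R&(p-1)(3p+2)/2&3p(p-1)/2\\
 \CC&3p^2-2&3p^2-2p-1.
\end{array}
\]

Suppose that $(\F,p)=(\R,4)$ and $\ft=\fsl_2(\CC)$. If $i=3$, an eigenvector in $\ff^1$ for a nonzero real diagonal element of $\ft$ vanishes on a real plane. Again $\ff^1=0$ and $\ff^2\neq0$. Then $\dim(\ft\oplus\R y\oplus\ff^2)>7=\dim\Omega_0$, contrary to (b).

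If instead $i=1$, then $\dim E=3$, and the image of an injective map $E\to U'$ contains a unique complex line. Consider the maps for which the complex structure on this line is orthogonal for the metric transported from $E$. They form a nonempty set with empty interior. This set is invariant, since $\bar\ff$ lies in the normalizer $\gl_2(\CC)$ of $\ft$. This contradicts (c).

So $\bar\ff$ has no noncompact simple ideal. Being irreducible, it preserves a definite metric on $U$ up to scale. The conformal maps $E\to U'$ form a nonempty invariant set, which has empty interior if $\dim E\geq2$. By (c) and \eqref{eq:cases},
\[
 \dim E=1,\qquad(\F,p)\in\{(\R,2),(\CC,2),(\R,4)\}.
\]

\smallskip
\emph{Step 6: the normal form.}
Regard $V$ as a real quadratic space and put $r=\dim_\R U\in\{2,4\}$. Identify $\Omega$ with $\Sigma$, and identify $\ff$ with a subalgebra of $\so(V)$ by $(z,w)\mapsto w-z|_E$. By Step 5,
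\[
 \ff^0=\fc\oplus\R y,\qquad y=X+X',
\]
where $\fc=\ff^0\cap(\so(U)\oplus\so(V_0))$, and $X'\in\so(U)\oplus\so(V_0)$ commutes with $\fc$.

By (c), $\fc$ is transitive on the unit sphere of $U'$. It has zero isotropy there, because $U\oplus U'$ contains a positive $\fc$-submodule isomorphic to $U'$. Hence $\fc$ maps isomorphically onto $\so(2)$ or onto an ideal $\su(2)\subset\so(4)$.

At a point $v\in\Omega_0$, we have $T_v\Sigma=V_0\oplus T_v\Omega_0$. Evaluation maps $\ff^1$ into the first summand and $\ff^0\oplus\ff^2$ into the second. Thus $\dim\ff^1=\dim_\R V_0$ and $\dim\ff^2=(2r-1)-r=r-1$. Together with (a), this shows that $\ff$ is a quadric subalgebra.

By Lemma~\ref{lem:quadric}, $r$ divides $\dim_\R V_0$. So $q$ is even when $p=2$, and $4\mid q$ when $p=4$. These are the first three rows of \eqref{eq:table}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
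By Proposition~\ref{prop:integration}, we must determine the admissible complements. Both conditions are sufficient, by Lemma~\ref{lem:isometry} and Section~\ref{sec:constructions}. Proposition~\ref{prop:bounded} gives the normal form in (i). Conversely, let $\fh$ be admissible.

Let $\fg=\fsl_2(\R)$. If $\fh$ is simple, it is trivial by Lemma~\ref{lem:unimodular}. Otherwise $\fh$ is solvable, and each of $\fg_\pm$ lies in a Borel subalgebra or in a conjugate of $\fk$. By \eqref{eq:sum}, they cannot both lie in Borel subalgebras. So (i) holds.

For every other $\fg$, we have $\fk'\neq0$. By Proposition~\ref{prop:core}(ii), we may assume that $\fk_1\oplus0\subset\fh$. Suppose that (i) fails, and apply Lemma~\ref{lem:overalgebra} to $\fg_+$. The ideal $\{u:(u,0)\in\fh\}$ of $\fg_+$ contains $\fk_1$, so it contains $\fs$. Moreover, $\fs\neq\fg$, since otherwise $\fg_-=0$. Thus $\fh$ has the form \eqref{eq:split}. By Propositions~\ref{prop:pairs} and \ref{prop:classical}, it remains to treat $(\fg,\fs)=(\so(3,4),\fg_{2(2)})$.

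Here $\fz=0$, and $\fs$ acts on the spinors as $7+1$. As $\fs$ is maximal in $\fg$, it is the stabilizer of a non-null spinor $\epsilon$. Scale the form so that $\epsilon\in\Sigma$. By Lemma~\ref{lem:frames}, evaluation $\ff\to T_v\Sigma$ is bijective for every $v\in\Sigma$. By the same lemma, $\so(\epsilon^\perp)\oplus\ff$ is an admissible complement for $\so(4,4)$. Proposition~\ref{prop:classical} shows that $\ff$ is a quadric subalgebra. This is the last row of \eqref{eq:table}.
\end{proof}

\section{Moduli and examples}\label{sec:examples}

We first compute the conjugacy classes when $\fk$ is simple. We then illustrate the additional operators that appear for other real forms.

\subsection{Groups for which $\fk$ is simple}

The noncompact algebras with $\fk$ simple are the complex simple algebras, $\fsl_n(\R)$ and $\so(1,n)$ for $n=3$ or $n\geq5$, $\fsl_n(\HH)$ for $n\geq2$, and
\[
 \fe_{6(6)},\quad\fe_{6(-26)},\quad\fe_{7(7)},\quad\fe_{8(8)},\quad\ff_{4(-20)}.
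\]

\begin{theorem}\label{thm:moduli}
Let $\fg$ be one of these algebras or $\fsl_2(\R)$. Let $G'=KAN$ be any connected group with Lie algebra $\fg$, and put $M=Z_K(A)$. Let $\Phi$ be the set of linear maps $\varphi:\fa\to\fm$ with abelian image, and define
\[
 B_\varphi\bigl(k\exp(Y)\,n\bigr)=\bigl(\exp(Y+\varphi(Y))\,n\bigr)^{-1}.
\]
The nontrivial continuous Rota--Baxter operators on $G'$ are the conjugates of the maps $B_\varphi$ and $\widetilde B_\varphi$. The set of conjugacy classes of all continuous operators is
\[
 \{\mathrm{pt}\}\amalg\{\mathrm{pt}\}\amalg\Phi/M\amalg\Phi/M.
\]
It has four elements if $\fg$ is split. If $\fg$ is complex, then $\Phi/M\cong\End_\R(\fa)$.
\end{theorem}

\begin{proof}
None of these algebras appears in \eqref{eq:list}. Up to conjugation and exchange, a nontrivial admissible complement is therefore $\fh(\fq,\fc,\varphi)$ with $\fq\neq\fg$.

If $\fk$ is simple, its complement $\fc+(0\oplus(\fl\cap\fk))$ is trivial by Corollary~\ref{cor:compact}. It is not $0\oplus\fk$, since $\fk\not\subset\fq$. Hence $\fc=\fk\oplus0$ and $\fl=0$, so $\fq$ is minimal. For $\fsl_2(\R)$, the same conclusion follows from $\fl=\fm=0$. Thus
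\[
 \fh=\fk\oplus(\fa_\varphi+\fn),\qquad\fa_\varphi=\{Y+\varphi(Y):Y\in\fa\},\quad\varphi\in\Phi.
\]
The formula for $B_\varphi$ follows from
\[
 k\exp(Y)\,n=\bigl(k\exp(-\varphi(Y))\bigr)\bigl(\exp(Y+\varphi(Y))\,n\bigr).
\]
On the simply connected group, the center lies in $K$. So $B_\varphi(z)=e$ and $\widetilde B_\varphi(z)=z^{-1}$ for central $z$, and both operators descend to $G'$.

An element conjugating $B_\varphi$ to $B_{\varphi'}$ normalizes $\fk$ and $\fn=[\fg_-,\fg_-]$. It therefore lies in $M$ and carries $\varphi$ to $\varphi'$. No $B_\varphi$ is conjugate to a $\widetilde B_{\varphi'}$, as one sees from $\fg_+$. Finally, $\fm=0$ in the split case. In the complex case, $\fm=\sqrt{-1}\,\fa$ and $M$ is abelian.
\end{proof}

This also answers the algebraization question for these operators. Suppose that $G'$ is linear. A semialgebraic operator has an algebraic Lie algebra $\fh$, which contains the hyperbolic part $(0,Y)$ of $(0,Y+\varphi(Y))$. Hence $B_\varphi$ is semialgebraic exactly when $\varphi=0$.

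\subsection{Other operators of parabolic type}

\begin{example}\label{ex:unitary}
Let $\fg=\su(1,2)$ and let $\fq$ be minimal. Then $\fk=\su(2)\oplus\R J$, where $J$ is central. The algebra $\fm$ is spanned by an element $J'\in J+\su(2)$. For every real $t\neq1$, we may take
\[
 \fc=(\su(2)\oplus0)+\R(tJ,J').
\]
For $t\neq0$, the resulting operator $R$ has the eigenvalue $1/(t-1)\notin\{0,-1\}$. So it does not come from an exact factorization. For $t=0$ and $\varphi=0$, we obtain the exact factorization $\mathrm{SU}(1,2)=\mathrm{SU}(2)\cdot MAN$.
\end{example}

\begin{example}\label{ex:orthogonal}
Let $\fg=\so(p,q)$ with $3\leq p\leq q$, and let $\fq$ be the stabilizer of an isotropic $p$-plane. Then $\fl=\fsl_p(\R)$, and $\fl\cap\fk$ is a diagonal copy of $\so(p)$ in $\so(p)\oplus\so(q)$. Taking $\fc=\so(q)\oplus0$ and $\varphi=0$ gives the exact factorization
\[
 \mathrm{SO}_0(p,q)=\mathrm{SO}(q)\cdot\bigl(\mathrm{GL}_p^+(\R)\ltimes\exp\fn\bigr).
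\]
\end{example}

\subsection{Operators of quadric type}

We solve the conditions of Definition~\ref{def:quadric} further in two of the four cases.

\begin{example}
Let $\fg=\so(2,2n)$, and identify $U'$ with the Euclidean plane. The space $\fb^2$ is the whole part of degree two. The space $\fb^1$ consists of the maps
\[
 (\xi_1,\xi_2)\longmapsto\xi_1w+\xi_2Tw,\qquad w\in V_0,
\]
for an endomorphism $T$ of $V_0=\R^{2n-2}$ without real eigenvalues. Write $\fc=\R(J+\psi)$, where $J$ is the standard complex structure of $U'$ and $\psi\in\so(V_0)$. We may take $X'\in\so(V_0)$. The conditions on $\fb$ become
\[
 [T,\psi]=\id+T^2,\qquad[X',T]=[X',\psi]=0.
\]
The first equation gives $\tr(T^j(\id+T^2))=0$ for all $j\geq0$, so it already excludes real eigenvalues. Hence the solutions of these equations give all operators of quadric type. For instance, we may take $\psi=X'=0$ and any complex structure $T$, orthogonal or not. The solvable algebras $\R X\oplus\fb^1\oplus\fb^2$ belong to the family found by Oh and Witte \cite{OW}.
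\end{example}

\begin{example}
Let $\fg=\so(3,4)$. The element $X$ lies in $\fg$, being the hyperbolic part of $X+X'$. Its eigenvalues on the spinors are $\pm1$. Hence its centralizer is $\R X\oplus\so(2,3)$, and the part of degree two is $\R^{2,3}$. This forces $\fc=\so(3)$, $\fb^2=\R^3$ and $X'\in\so(2)=\R J$. The complements of quadric type thus form the one-parameter family
\[
 \fg_{2(2)}\oplus\bigl((\so(3)\oplus\R(X+tJ))\ltimes\R^3\bigr),\qquad t\in\R.
\]
\end{example}

\section{Post-groups, factorizations, and $r$-matrices}\label{sec:applications}

We end with three classification results that follow from Theorem~\ref{thm:main}.

\subsection{Post-groups and Lie skew braces}

A Lie skew brace structure on a Lie group is a second Lie group law $\circ$ with $x\circ(yz)=(x\circ y)x^{-1}(x\circ z)$. This is equivalent to a post-Lie group structure \cite{BGST}. It is also equivalent to a Lie subgroup of the affine group that acts simply transitively \cite{DL1}.

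\begin{corollary}
Let $G/Z$ be a connected simple Lie group. The Lie skew braces with additive group $G/Z$ are given by
\[
 x\circ y=xB(x)yB(x)^{-1},
\]
where $B$ runs through the operators of Theorem~\ref{thm:main} for which $B(Z)$ is central.
\end{corollary}

\begin{proof}
The identity component of the affine group of $G/Z$ is the image of $G\times G$, and its Lie algebra is $\fg\oplus\fg$. A simply transitive subgroup is therefore the image of the group $H$ of an admissible complement. Conversely, $H$ is transitive on $G/Z$. Its stabilizer at the identity acts by the conjugations by $B(z)$, $z\in Z$. Hence the image of $H$ acts freely exactly when $B(Z)$ is central.
\end{proof}

\subsection{Exact factorizations}

\begin{corollary}
Let a connected simple Lie group be the product of two closed subgroups with discrete intersection and with Lie algebras $\fg_1,\fg_2$. Up to order and an automorphism of $\fg$, one of the following holds.
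\begin{enumerate}
\item For some parabolic subalgebra and some subalgebra $\fm'\subset\fm$, we have
\[
 \fk=\fg_1\oplus\fm'\oplus(\fl\cap\fk),\qquad\fg_2=\fl\oplus\fm'\oplus\fa_\varphi\oplus\fn
\]
as vector spaces. Here $\varphi:\fa\to\fm$ has abelian image commuting with $\fm'$.
\item The pair $(\fg,\fg_1)$ is one of the pairs $(\fg,\fs)$ in \eqref{eq:table}, and $\fg_2$ is a quadric subalgebra.
\end{enumerate}
\end{corollary}

\begin{proof}
The direct product of the two subgroups acts transitively with discrete stabilizers. So $\fg_1\oplus\fg_2$ is admissible, and we select the normal forms that are the sum of their two projections. In the parabolic case, this gives $\fc=\fg_1\oplus\fm'$, and $\varphi$ can be taken with values in $0\oplus\fm$. In the quadric case, $\fb$ contains no nonzero scalar. So $\fb\cap\fz=0$, and hence $\fb\subset\fg$.
\end{proof}

The arXiv version of \cite[Theorem 0.1]{Kro} states that one factor always has a maximally compact Lie algebra, and that the Lie algebra of the other is isomorphic to $\fa+\fn$. Theorem~\ref{thm:moduli} confirms this for factorizations into proper subgroups when $\fk$ is simple. Examples~\ref{ex:unitary} and \ref{ex:orthogonal} and the quadric type show that the statement needs to be amended in general.

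\subsection{Factorizable $r$-matrices}

Fix a nondegenerate invariant symmetric form on $\fg$. A Rota--Baxter operator is \emph{quadratic} if $R+R^*+\id=0$. Such operators correspond to factorizable Lie bialgebra structures \cite{LS}.

\begin{corollary}
A quadratic Rota--Baxter operator on a real simple Lie algebra $\fg$ integrates to $G$ if and only if all of the following hold.
\begin{enumerate}
\item The algebra $\fg$ is complex.
\item The form is a real multiple of $\operatorname{Im}\kappa$, where $\kappa$ is the complex Killing form.
\item Up to conjugation and exchange, the operator is $d_eB_\varphi$ with $\varphi=\sqrt{-1}\,T$, where $T\in\End_\R(\fa)$ is skew for $\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
The quadratic condition says that $\fh_R$ is isotropic for the difference of the forms on the two summands. Up to equivalence, an admissible complement contains $(u,0)$ for some nonzero $u\in\fk$. This follows from Proposition~\ref{prop:core}(ii), and from Theorem~\ref{thm:moduli} for $\fsl_2(\R)$. Hence the form is not definite on $\fk$. It is thus not a multiple of the real Killing form, and so $\fg$ is complex.

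Trivial complements are not isotropic. By Theorem~\ref{thm:moduli}, we may assume that $\fh_R=\fk\oplus(\fa_\varphi+\fn)$ with $\varphi=\sqrt{-1}\,T$. The first summand is isotropic exactly for the multiples of $\operatorname{Im}\kappa$. The second is then isotropic exactly when $\kappa(TY,Y')+\kappa(Y,TY')=0$ for all $Y,Y'\in\fa$.
\end{proof}

These operators come from the doubles of the Lu--Weinstein Poisson structure on a compact group \cite{LW} and of its twists by the maximal torus. They are therefore the only factorizable $r$-matrices on a simple Lie algebra that integrate to a Rota--Baxter operator on the group.

\begin{thebibliography}{BGST24}

\bibitem[Bad13]{Bad}
G. B\u{a}di\c{t}oiu, \emph{Classification of homogeneous Einstein metrics on pseudo-hyperbolic spaces}, arXiv:1309.1390.

\bibitem[BGST24]{BGST}
C. Bai, L. Guo, Y. Sheng, and R. Tang, \emph{Post-groups, (Lie-)Butcher groups and the Yang--Baxter equation}, Math. Ann. \textbf{388} (2024), 3127--3167.

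\bibitem[BGW26]{BGW}
C. Bai, L. Guo, and C. Wang, \emph{Rota--Baxter operators on algebraic groups: algebraization, cocycles, and moduli}, arXiv:2611.39114.

\bibitem[Boe98]{Boe}
S. Boekholt, \emph{Compact Lie groups with isomorphic homotopy groups}, J. Lie Theory \textbf{8} (1998), 183--185.

\bibitem[Bou26]{Bou}
M. Boucetta, \emph{On Lorentzian Lie groups of nonzero constant curvature}, arXiv:2609.40017.

\bibitem[BT65]{BT1}
A. Borel and J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem[BT71]{BT2}
A. Borel and J. Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs.~I}, Invent. Math. \textbf{12} (1971), 95--104.

\bibitem[DL25]{DL1}
M. Damele and A. Loi, \emph{Structural and rigidity properties of Lie skew braces}, arXiv:2507.06214.

\bibitem[DL26]{DL2}
M. Damele and A. Loi, \emph{On simple compact Lie skew braces}, arXiv:2604.22373.

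\bibitem[GLS21]{GLS}
L. Guo, H. Lang, and Y. Sheng, \emph{Integration and geometrization of Rota--Baxter Lie algebras}, Adv. Math. \textbf{387} (2021), Paper No. 107834.

\bibitem[Gor74]{Gor}
V. V. Gorbatsevich, \emph{On a class of decompositions of semisimple Lie groups and algebras}, Math. USSR-Sb. \textbf{24} (1974), 287--297.

\bibitem[Hel79]{Hel}
J. Helmstetter, \emph{Radical d'une alg\`ebre sym\'etrique \`a gauche}, Ann. Inst. Fourier \textbf{29} (1979), no.~4, 17--35.

\bibitem[Jac62]{Jac}
N. Jacobson, \emph{A note on automorphisms of Lie algebras}, Pacific J. Math. \textbf{12} (1962), 303--315.

\bibitem[JSZ24]{JSZ}
J. Jiang, Y. Sheng, and C. Zhu, \emph{On the integration of relative Rota--Baxter Lie algebras}, arXiv:2410.23547.

\bibitem[Kna02]{Knapp}
A. W. Knapp, \emph{Lie groups beyond an introduction}, second ed., Progr. Math., vol. 140, Birkh\"auser, 2002.

\bibitem[Kr\"o07]{Kro}
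B. Kr\"otz, \emph{A novel characterization of the Iwasawa decomposition of a simple Lie group}, arXiv:0705.1279.

\bibitem[Kul81]{Kul}
R. S. Kulkarni, \emph{Proper actions and pseudo-Riemannian space forms}, Adv. Math. \textbf{40} (1981), 10--51.

\bibitem[KY05]{KY}
T. Kobayashi and T. Yoshino, \emph{Compact Clifford--Klein forms of symmetric spaces---revisited}, Pure Appl. Math. Q. \textbf{1} (2005), 591--663.

\bibitem[LS23]{LS}
H. Lang and Y. Sheng, \emph{Factorizable Lie bialgebras, quadratic Rota--Baxter Lie algebras and Rota--Baxter Lie bialgebras}, Comm. Math. Phys. \textbf{397} (2023), 763--791.

\bibitem[LW90]{LW}
J.-H. Lu and A. Weinstein, \emph{Poisson Lie groups, dressing transformations, and Bruhat decompositions}, J. Differential Geom. \textbf{31} (1990), 501--526.

\bibitem[Naz75]{Naz}
R. O. Nazaryan, \emph{Minimal factorizations of simple real Lie groups} (Russian), Izv. Akad. Nauk Armyan. SSR Ser. Mat. \textbf{10} (1975).

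\bibitem[Oni69]{Oni}
A. L. Onishchik, \emph{Decompositions of reductive Lie groups}, Math. USSR-Sb. \textbf{9} (1969), 515--554.

\bibitem[OW00]{OW}
H. Oh and D. Witte, \emph{New examples of compact Clifford--Klein forms of homogeneous spaces of $\mathrm{SO}(2,n)$}, Int. Math. Res. Not. (2000), no.~5, 235--251.

\bibitem[Oze77]{Oze}
H. Ozeki, \emph{On a transitive transformation group of a compact group manifold}, Osaka J. Math. \textbf{14} (1977), 519--531.

\bibitem[Sch68]{Sch}
H. Scheerer, \emph{Homotopie\"aquivalente kompakte Liesche Gruppen}, Topology \textbf{7} (1968), 227--232.

\bibitem[Skr25]{Skr}
S. V. Skresanov, \emph{Rota--Baxter operators on compact simple Lie groups and algebras}, arXiv:2506.14324.

\bibitem[STS83]{STS}
M. A. Semenov-Tian-Shansky, \emph{What is a classical $r$-matrix?}, Funct. Anal. Appl. \textbf{17} (1983), 259--272.

\bibitem[Wit90]{Wit}
D. Witte, \emph{Cocompact subgroups of semisimple Lie groups}, Lie algebras and related topics, Contemp. Math., vol. 110, Amer. Math. Soc., 1990, pp.~309--313.

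\end{thebibliography}
\end{document}
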